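\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newcommand{\rset}{\mathbb R}
\newcommand{\PE}{\mathbb E}
\newcommand{\rmd}{\mathrm d}
\newcommand{\dist}{\mathsf d}
\newcommand{\piq}{\mathsf q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pscal}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{H\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Moreau-Yosida error bound]{A short proof of the
error bound for the Moreau-Yosida approximation of sparse posterior
distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Posterior distributions built on point-mass spike-and-slab priors can be
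smoothed by taking a forward-backward envelope with parameter $\gamma>0$.
Atchad\'e proved an explicit bound of order $\sqrt\gamma$ on the resulting error
in the $\beta$-metric. We give a short, self-contained proof of this theorem,
with slightly better constants. The distance is read off a single identity, and
the remainder term is bounded by a single affine substitution, without
evaluating any integral. For linear regression with a Laplace slab, another
affine substitution gives an error bound that does not depend on the response.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Bayesian who expects most coordinates of a high-dimensional parameter to
vanish can give each of them a prior with an atom at zero \cite{MB88}. The
statistical guarantees are strong \cite{CSV15}, but the posterior distribution
is spread over subspaces of many different dimensions, and sampling from it calls
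for specialized algorithms such as that of \cite{SFLM}. Atchad\'e \cite{A16}
proposed to replace the posterior $\check\Pi$ by a distribution
$\check\Pi_\gamma$ with a smooth density, built from the forward-backward
envelope of \cite{PSB14}. The main theorem of \cite{A16} is an explicit form of
the estimate
\begin{equation}\label{eq:intro}
\dist_\beta(\check\Pi_\gamma,\check\Pi)=O(\sqrt\gamma).
\end{equation}

Smoothing by envelopes has also been studied for log-concave densities, beginning
with \cite{P16}. Error bounds for Lipschitz penalties are given in
\cite{DMP18,XZ26}, and \cite{EVZ22} treats the forward-backward envelope of a
density supported on a convex body. These results concern absolutely continuous
targets, so they do not contain (\ref{eq:intro}). The simplest earlier proof of
(\ref{eq:intro}) known to us is the original one.\footnote{All references to
\cite{A16} are to the version of February 2016. A revision \cite{A17} announces
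the same rate for linear regression; we have not examined its proofs.}

That proof goes through three lemmas: a Wasserstein bound, an estimate of the
envelope at its proximal point, and a total variation bound obtained from a
minorization and a coupling inequality. This leaves an exponential moment
$e^{\varrho_\gamma}$ to be controlled. It is written as a ratio of sums of
integrals, each integral is factorized, the Gaussian factors are computed, and the
other factors are compared by a dilation.

\subsection{Main contribution}
We prove both parts of the main theorem of \cite{A16} (Theorems 6 and 8 there,
Theorems \ref{thm1} and \ref{thm2} here) by a shorter route. For the exponential
moment, we use the fact that if $\theta$ has density proportional to $e^{-H}$
and $T$ is an affine bijection, then
\begin{equation}\label{eq:jac}
\PE\, e^{H(\theta)-H(T\theta)}=\frac1{|\det T|},
\end{equation}
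whatever $H$ may be. The remainder in the theorem turns out to be at most
$H-H\circ T$ plus a constant, for one explicit contraction $T$. This replaces the
whole computation of the ratio. For the distance, we apply one identity to the
test function, and neither the proximal point nor the two auxiliary metrics are
needed. The complete argument is in Sections \ref{proof:thm1} and
\ref{proof:thm2}. It has no lemmas and quotes no outside result. It also improves
the statement a little: two sums become maxima, and the likelihood needs only one
derivative.

Several ingredients are due to \cite{A16}. These are the distribution
$\tilde\Pi_\gamma$ and its relation to $\check\Pi$, the remainder $r_\gamma$, the
inequalities (\ref{eq:sandwich}), and the three-term splitting behind
(\ref{eq:r}). We derive again everything we use. Rescaling a log-concave integral
is a classical device (see e.g. \cite{FMW16}), and \cite{A16} applies it to the
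active coordinates. Our contribution is to let one map act on the whole potential,
and to remove the steps listed above.

Section \ref{sec:post} sets up the model, and Section \ref{sec:approx} states the
main theorem. Section \ref{sec:lm} treats linear regression, and Section
\ref{sec:disc} has some closing comments. The proofs are in the Appendix.

\subsection{Notation}
We follow the notation of \cite{A16}. Let $\Delta\eqdef\{0,1\}^d$. For
$\delta\in\Delta$ and $\theta\in\rset^d$, $\|\delta\|_0$ is the number of ones in
$\delta$, $\theta_\delta=\delta\cdot\theta$ is the coordinatewise product, and
$\rset^d_\delta\eqdef\{\theta_\delta:\theta\in\rset^d\}$. With $\nu_0$ the Dirac
mass at $0$ and $\nu_1$ the Lebesgue measure on $\rset$, we put
$\mu_\delta\eqdef\nu_{\delta_1}\otimes\cdots\otimes\nu_{\delta_d}$. The norm
$\|\cdot\|$ is Euclidean. The determinant of an affine map is that of its linear
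part. We use the conventions $e^{-\infty}=0$ and $0\times\infty=0$.

The space $\Delta\times\rset^d$ carries the metric
$(\|\delta-\delta'\|_0^2+\|\theta-\theta'\|^2)^{1/2}$, and $\|f\|_{\mathsf L}$ is
the Lipschitz constant of a function $f$ for this metric. For probability
measures $\mu,\mu'$ we write $\mu(f)=\int f\,\rmd\mu$ and
\[
\dist_\beta(\mu,\mu')\eqdef
\sup\left\{|\mu(f)-\mu'(f)|:\ \|f\|_\infty+\|f\|_{\mathsf L}\le1\right\}.
\]

\section{Posterior distributions with spike-and-slab priors}\label{sec:post}

The data $z$ are fixed throughout, and are mostly left out of the notation. Let
$\ell:\rset^d\to\rset$ be the negative log-likelihood. The prior picks a model
$\delta\in\Delta$ with probability $\pi_\delta$. It then draws the coordinates
$\theta_j$ with $\delta_j=1$ independently from a positive density $p$, and sets
the others to zero. Put
\[
P(\theta|\delta)\eqdef
\begin{cases}
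-\sum_{j:\,\delta_j=1}\log p(\theta_j)&\text{if }\theta\in\rset^d_\delta,\\
+\infty&\text{otherwise,}
\end{cases}
\qquad
h(\theta|\delta)\eqdef\ell(\theta)+P(\theta|\delta).
\]
The posterior distribution is
\begin{equation}\label{eq:post}
\check\Pi(\delta,\rmd\theta)
=\frac1C\,\pi_\delta\,e^{-h(\theta|\delta)}\mu_\delta(\rmd\theta).
\end{equation}
As in \cite{A16}, we take it to exist, that is, $C<\infty$.

\section{The Moreau-Yosida approximation of the posterior}\label{sec:approx}

\begin{assumption}\label{A1}
\begin{enumerate}
\item The function $\ell$ is convex and differentiable.
\item For each $\delta\in\Delta$, the function $P(\cdot|\delta)$ is convex and has
a subgradient $g(\theta|\delta)$ at every $\theta\in\rset^d_\delta$.
\end{enumerate}
\end{assumption}

For $\gamma>0$, the forward-backward envelope of $h(\cdot|\delta)$ is
\begin{equation}\label{eq:env}
h_\gamma(\theta|\delta)\eqdef\inf_{u\in\rset^d_\delta}
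\left[\ell(\theta)+\pscal{\nabla\ell(\theta)}{u-\theta}+P(u|\delta)
+\frac{\|u-\theta\|^2}{2\gamma}\right].
\end{equation}
With $\omega_\delta\eqdef\pi_\delta(2\pi\gamma)^{-(d-\|\delta\|_0)/2}$, the
Moreau-Yosida approximation of \cite{A16} is
\[
\check\Pi_\gamma(\delta,\rmd\theta)\propto
\omega_\delta\,e^{-h_\gamma(\theta|\delta)}\rmd\theta.
\]
We call it well-defined when the right-hand side has finite mass.

\subsection{The Gaussian spike}
Define
\[
H(\theta|\delta)\eqdef h(\theta_\delta|\delta)
+\frac{\|\theta-\theta_\delta\|^2}{2\gamma},
\qquad
\tilde\Pi_\gamma(\delta,\rmd\theta)\eqdef
\frac1C\,\omega_\delta\,e^{-H(\theta|\delta)}\rmd\theta.
\]
This is (\ref{eq:post}) with each Dirac factor of $\mu_\delta$ replaced by the law
$\mathbf N(0,\gamma)$. Hence $\tilde\Pi_\gamma$ is a probability measure. Writing
$\tilde\PE$ for its expectation, we have under $\tilde\Pi_\gamma$
\begin{equation}\label{eq:spike}
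(\delta,\theta_\delta)\sim\check\Pi,\qquad
\tilde\PE\|\theta-\theta_\delta\|
\le\left(\tilde\PE\|\theta-\theta_\delta\|^2\right)^{1/2}\le\sqrt{\gamma d}.
\end{equation}

\subsection{Error bounds}
The bounds of \cite{A16} involve
\[
r_\gamma(\delta,\theta)\eqdef
\pscal{\nabla\ell(\theta)-\nabla\ell(\theta_\delta)}{\theta-\theta_\delta}
+\frac\gamma2\left\|\delta\cdot\nabla\ell(\theta)
+\delta\cdot g(\theta_\delta|\delta)\right\|^2
\]
and its logarithmic moment $\varrho_\gamma$. We also need the ratio $M_\gamma$ of
the two normalizing constants:
\[
\varrho_\gamma\eqdef\log\tilde\PE\,e^{r_\gamma},\qquad
M_\gamma\eqdef\tilde\PE\,e^{H-h_\gamma}
=\frac1C\sum_{\delta\in\Delta}\omega_\delta
\int e^{-h_\gamma(\theta|\delta)}\rmd\theta.
\]
Convex functions are differentiable almost everywhere, so $r_\gamma$ is Lebesgue
measurable for any choice of $g$.

\begin{theorem}\label{thm1}
Assume H\ref{A1} and let $\gamma>0$. Then $1\le M_\gamma\le e^{\varrho_\gamma}$.
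The distribution $\check\Pi_\gamma$ is well-defined if $\varrho_\gamma<\infty$, or
if $\check\Pi_{\gamma_0}$ is well-defined for some $\gamma_0\ge\gamma$. Whenever
it is well-defined,
\begin{equation}\label{eq:thm1}
\dist_\beta(\check\Pi_\gamma,\check\Pi)
\le\max\left\{\sqrt{\gamma d},\ 2\left(1-M_\gamma^{-1}\right)\right\}
\le\sqrt{\gamma d}+2\left(1-e^{-\varrho_\gamma}\right).
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{proof:thm1}.
\end{proof}

To turn this into a rate, we add the growth conditions of \cite{A16}.

\begin{assumption}\label{A2}
There are finite constants $L_1,L_2\ge0$ and $c(\delta)$, $\delta\in\Delta$, with
the following properties.
\begin{enumerate}
\item The map $\nabla\ell$ is $L_1$-Lipschitz on $\rset^d$.
\item $\|\delta\cdot\nabla\ell(\theta)\|^2\le2L_2\,\ell(\theta)$ for all
$\delta\in\Delta$ and $\theta\in\rset^d_\delta$.
\item $\|\delta\cdot g(\theta|\delta)\|^2\le c(\delta)+2L_2P(\theta|\delta)$ for
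all $\delta\in\Delta$ and $\theta\in\rset^d_\delta$.
\end{enumerate}
\end{assumption}

Requiring $L_2\ge 0$ loses nothing, since $-\log p$ is unbounded above. Set
\[
K\eqdef\max_{\delta\in\Delta}\ \inf_{a\in\rset^d_\delta}
\left[\frac{c(\delta)}2+L_2\,h(a|\delta)\right],\qquad
\mathcal R(z)\eqdef\max_{\delta\in\Delta}\ \inf_{a\in\rset^d_\delta}h(a|\delta).
\]
The choice $a=0$ gives $\mathcal R(z)\le\max_\delta[\ell(0)+P(0|\delta)]$.

\begin{theorem}\label{thm2}
Assume H\ref{A1}-H\ref{A2}, and let $\gamma>0$ satisfy
$4\gamma\max(L_1,L_2)\le1$. Then $\check\Pi_\gamma$ is well-defined,
(\ref{eq:thm1}) holds, and
\begin{align}
\varrho_\gamma&\le3\gamma\left[K+d\max(L_1,2L_2)\right]\label{eq:thm2}\\
&\le3\gamma\left[\frac12\max_{\delta\in\Delta}c(\delta)+d(L_1+2L_2)
+L_2\mathcal R(z)\right].\label{eq:thm2b}
\end{align}
\end{theorem}
\begin{proof}
See Section \ref{proof:thm2}.
\end{proof}

\begin{remark}
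The last bound in (\ref{eq:thm1}) and the bound (\ref{eq:thm2b}) are exactly the
conclusions of Theorems 6 and 8 of \cite{A16}. Since
$1-M_\gamma^{-1}\le\varrho_\gamma=O(\gamma)$, the first bound in (\ref{eq:thm1})
gives a little more: $\dist_\beta(\check\Pi_\gamma,\check\Pi)\le\sqrt{\gamma d}$
for all small enough $\gamma$.
\end{remark}

\section{Application to sparse linear regression}\label{sec:lm}

The proof of the main theorem does not depend on this section. Take
$z\in\rset^n$, $X\in\rset^{n\times d}$, $\sigma>0$, and
\[
\ell(\theta)=\frac{\|z-X\theta\|^2}{2\sigma^2},\qquad
p(t)\propto\exp\left(-\lambda|t|-\frac\tau2t^2\right),
\]
where $\lambda,\tau\ge0$ are not both zero. In the parametrization of \cite{A16},
$\lambda=\alpha\lambda_1/\sigma^2$ and $\tau=(1-\alpha)\lambda_2/\sigma^2$. Let
$A\eqdef X'X/\sigma^2$, and let $L$ be its largest eigenvalue. We first recover
Corollary 9 of \cite{A16}, with $2d$ in place of $3d$.

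\begin{corollary}\label{cor}
If $\tau\le L$ and $4\gamma L\le1$, then $\check\Pi_\gamma$ is well-defined,
(\ref{eq:thm1}) holds, and
\[
\varrho_\gamma\le\frac{3\gamma}2\lambda^2d
+3\gamma L\left(2d+\frac{\|z\|^2}{2\sigma^2}\right).
\]
\end{corollary}
\begin{proof}
See Section \ref{proof:cor}.
\end{proof}

For the Laplace slab, it is better to bound $M_\gamma$ directly. The response then
disappears from the estimate.

\begin{theorem}\label{thm3}
Let $\tau=0$ and $\pi_\delta=\piq^{\|\delta\|_0}(1-\piq)^{d-\|\delta\|_0}$ with
$\piq\in(0,1)$. If $4\gamma L\le1$, then for every $z\in\rset^n$ the distribution
$\check\Pi_\gamma$ is well-defined, and
\[
\log M_\gamma\le\epsilon_\gamma\eqdef
\gamma\left(\frac43\Tr(A)+\frac{\lambda^2d\,\piq}{1-\piq}\right),\qquad
\dist_\beta(\check\Pi_\gamma,\check\Pi)
\le\max\left\{\sqrt{\gamma d},\,2\epsilon_\gamma\right\}.
\]
\end{theorem}
\begin{proof}
See Section \ref{proof:thm3}.
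\end{proof}

\begin{remark}
Theorem 10 of \cite{A16} bounds a conditional average of $\varrho_\gamma$ over the
data, assuming a sparse true parameter and a restricted eigenvalue condition. In
its setting $d\ge3$, $\piq\le1/d$ and $\lambda^2=16\max_jA_{jj}\log d$, so that
\[
\epsilon_\gamma\le\frac43\gamma\Tr(A)+24\gamma\max_jA_{jj}\log d.
\]
The bound in that theorem is $3\gamma\Tr(A)+96\gamma\max_jA_{jj}\log d$ plus other
nonnegative terms. Theorem \ref{thm3} therefore implies the estimate of
$\dist_\beta$ that \cite{A16} draws from it, without either assumption. We do not
reprove the bound on the average of $\varrho_\gamma$ itself.
\end{remark}

\section{Further discussion}\label{sec:disc}

The proofs of Theorems \ref{thm1} and \ref{thm2} never use the product form of the
slab. They apply to any convex $P(\cdot|\delta)$ with domain $\rset^d_\delta$ that
satisfies the assumptions. They also explain the terms of (\ref{eq:thm2}): the
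term in $d$ is the Jacobian of the contraction, and $K$ is the cost of its center.
We have not addressed the mixing of samplers for $\check\Pi_\gamma$, which in
practice limits how small $\gamma$ can be.

\section{Appendix: Proofs}\label{sec:proofs}

When $\delta$ is fixed, we drop it from $P$, $h$, $h_\gamma$, $H$ and $r_\gamma$,
and we write
\[
x=\theta_\delta,\qquad y=\theta-x,\qquad
b=\delta\cdot\nabla\ell(\theta)+\delta\cdot g(x|\delta).
\]
Thus $H(\theta)=h(x)+\|y\|^2/(2\gamma)$ and
$r_\gamma(\theta)=\pscal{\nabla\ell(\theta)-\nabla\ell(x)}{y}+\gamma\|b\|^2/2$.

\subsection{Proof of Theorem \ref{thm1}}\label{proof:thm1}
Put $u=x+v$ in (\ref{eq:env}), with $v\in\rset^d_\delta$. Since $v\perp y$, the
bracket equals
\[
Q(v)=\ell(\theta)-\pscal{\nabla\ell(\theta)}{y}+P(x+v)
+\pscal{\nabla\ell(\theta)}{v}+\frac{\|y\|^2+\|v\|^2}{2\gamma}.
\]
The tangent inequality $\ell(\theta)-\pscal{\nabla\ell(\theta)}{y}\le\ell(x)$
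gives $Q(0)\le H(\theta)$. The tangent inequalities
$\ell(\theta)\ge\ell(x)+\pscal{\nabla\ell(x)}{y}$ and
$P(x+v)\ge P(x)+\pscal{g(x|\delta)}{v}$ give
$Q(v)\ge H(\theta)-r_\gamma(\theta)+\|v+\gamma b\|^2/(2\gamma)$. Hence
\begin{equation}\label{eq:sandwich}
H-r_\gamma\le h_\gamma\le H.
\end{equation}
So $w\eqdef e^{H-h_\gamma}$ lies between $1$ and $e^{r_\gamma}$, and
$1\le M_\gamma=\tilde\PE w\le e^{\varrho_\gamma}$. Both criteria for being
well-defined follow, the second because $h_\gamma\ge h_{\gamma_0}$ for
$\gamma\le\gamma_0$.

Suppose that $M_\gamma<\infty$, so that $\check\Pi_\gamma$ has density
$w/M_\gamma$ with respect to $\tilde\Pi_\gamma$. Let
$\|f\|_\infty+\|f\|_{\mathsf L}\le1$. By (\ref{eq:spike}),
$\check\Pi(f)=\tilde\PE f(\delta,\theta_\delta)$, and therefore
\[
M_\gamma\left[\check\Pi_\gamma(f)-\check\Pi(f)\right]
=\tilde\PE\left[f(\delta,\theta)-f(\delta,\theta_\delta)\right]
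+\tilde\PE\left[(w-1)\left(f-\check\Pi(f)\right)\right].
\]
By (\ref{eq:spike}) and $w\ge1$, the right-hand side is at most
$\|f\|_{\mathsf L}\sqrt{\gamma d}+2\|f\|_\infty(M_\gamma-1)$ in absolute value.
Dividing by $M_\gamma\ge1$ gives (\ref{eq:thm1}). \qed

\subsection{Proof of Theorem \ref{thm2}}\label{proof:thm2}
Fix $\delta$, and put $t_i=3\gamma L_i\in[0,3/4]$ for $i=1,2$. The vector $b$ is
the sum of $\delta\cdot(\nabla\ell(\theta)-\nabla\ell(x))$,
$\delta\cdot\nabla\ell(x)$ and $\delta\cdot g(x|\delta)$. So H\ref{A2} and
$t_1\le1$ give
\begin{equation}\label{eq:r}
\begin{split}
r_\gamma(\theta)&\le L_1\|y\|^2
+\frac{3\gamma}2\left[L_1^2\|y\|^2+2L_2h(x)+c(\delta)\right]\\
&\le t_1\frac{\|y\|^2}{2\gamma}+t_2h(x)+\frac{3\gamma}2c(\delta).
\end{split}
\end{equation}
Choose any $a\in\rset^d_\delta$, and consider the affine map
\[
T\theta\eqdef(1-t_2)x+t_2a+\sqrt{1-t_1}\,y.
\]
By the convexity of $h$ and then by (\ref{eq:r}),
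\[
H(T\theta)\le(1-t_2)h(x)+t_2h(a)+(1-t_1)\frac{\|y\|^2}{2\gamma}
\le H(\theta)-r_\gamma(\theta)+3\gamma k,
\]
where $k=c(\delta)/2+L_2h(a)$. Given $\delta$, the density of $\theta$ under
$\tilde\Pi_\gamma$ is proportional to $e^{-H}$. The substitution
$\theta\mapsto T\theta$, that is (\ref{eq:jac}), now yields
\[
\tilde\PE\left[e^{r_\gamma}\,\middle|\,\delta\right]
\le\frac{e^{3\gamma k}}{\det T}
=\frac{e^{3\gamma k}}{(1-t_2)^{\|\delta\|_0}(1-t_1)^{(d-\|\delta\|_0)/2}}
\le e^{3\gamma k+d\max(t_1,2t_2)}.
\]
The last step uses $e^{-2t}\le1-t$ on $[0,3/4]$, which holds at both endpoints and
hence in between by convexity. Taking the infimum over $a$ and averaging over
$\delta$ proves (\ref{eq:thm2}), and (\ref{eq:thm2b}) is immediate. In particular
$\varrho_\gamma<\infty$, so Theorem \ref{thm1} applies. \qed

\subsection{Proof of Corollary \ref{cor}}\label{proof:cor}
H\ref{A1} holds with
$g(x|\delta)=\lambda\operatorname{sign}(x)+\tau x$, where
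$\operatorname{sign}(0)=0$. The gradient
$\nabla\ell(\theta)=X'(X\theta-z)/\sigma^2$ is $L$-Lipschitz and satisfies
$\|\nabla\ell\|^2\le2L\ell$. For $x\in\rset^d_\delta$,
\[
\|g(x|\delta)\|^2
\le\lambda^2d+2\tau\left(\lambda\|x\|_1+\frac\tau2\|x\|^2\right)
\le\lambda^2d+2L\left[P(x|\delta)-P(0|\delta)\right].
\]
So H\ref{A2} holds with $L_1=L_2=L$ and $c(\delta)=\lambda^2d-2LP(0|\delta)$. The
choice $a=0$ gives $K\le\lambda^2d/2+L\ell(0)$, and we conclude by
(\ref{eq:thm2}). \qed

\subsection{Proof of Theorem \ref{thm3}}\label{proof:thm3}
We use two known observations: the envelope can be written with a Bregman distance
\cite{LP17}, and soft-thresholding creates an atom at zero \cite{SFLM}. Both are
checked directly below.

The map $F(\theta)\eqdef\theta-\gamma\nabla\ell(\theta)$ is affine, with linear
part $B=I-\gamma A$. The eigenvalues of $B$ lie in $[3/4,1]$, so $B-B^2$ is
positive semidefinite. Since $\ell$ is quadratic, the bracket in (\ref{eq:env})
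equals
\[
h(u)+\frac{(\theta-u)'B(\theta-u)}{2\gamma}
\ \ge\ h(u)+\frac{\|F(\theta)-F(u)\|^2}{2\gamma}.
\]
Put $v=F(\theta)$. Up to terms free of $u$, the bracket is also
$\lambda\|u\|_1+\|u-v\|^2/(2\gamma)$. It is therefore minimized at
$u=S(v_\delta)$, where $S(t)=\operatorname{sign}(t)(|t|-\gamma\lambda)_+$ acts on
each coordinate. Keeping only the inactive coordinates in the last norm, we get
\[
h_\gamma(\theta)\ge h(S(v_\delta))
+\frac1{2\gamma}\sum_{j:\,\delta_j=0}\left(v_j-F(S(v_\delta))_j\right)^2.
\]
Change variables from $\theta$ to $v$, and integrate first over the $v_j$ with
$\delta_j=0$. Each contributes a factor $\sqrt{2\pi\gamma}$, so
\[
CM_\gamma\det B\le\sum_{\delta\in\Delta}\pi_\delta
\int e^{-h(S(v)|\delta)}\mu_\delta(\rmd v).
\]
The image of $\nu_1$ under $S$ is $\nu_1+2\gamma\lambda\nu_0$, and
$p(0)=\lambda/2$. Hence the right-hand side equals
\[
\int e^{-\ell(u)}\prod_{j=1}^d
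\left[(1-\piq+\piq\gamma\lambda^2)\nu_0(\rmd u_j)
+\piq\,p(u_j)\nu_1(\rmd u_j)\right].
\]
With $1-\piq$ as the weight of the atom, this integral would be $C$. It is
therefore at most $C\,(1+\gamma\lambda^2\piq/(1-\piq))^d$. Finally,
$-\log\det B\le\frac43\gamma\Tr(A)$, because $-\log(1-t)\le4t/3$ on $[0,1/4]$.
This proves $\log M_\gamma\le\epsilon_\gamma$. The rest follows from Theorem
\ref{thm1} and $1-M_\gamma^{-1}\le\log M_\gamma$. \qed

\begin{thebibliography}{99}

\bibitem{A16} Y.~F. Atchad\'e.
A Moreau-Yosida approximation scheme for a class of high-dimensional posterior
distributions. arXiv:1505.07072, 2015 (version of February 2016).

\bibitem{A17} Y.~F. Atchad\'e.
A forward-backward approximation scheme for a class of high-dimensional posterior
distributions. Manuscript, February 2017.
\texttt{math.bu.edu/people/atchade/m\_approx.pdf}.

\bibitem{CSV15} I.~Castillo, J.~Schmidt-Hieber and A.~van der Vaart.
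Bayesian linear regression with sparse priors.
\emph{Ann. Statist.} 43 (2015), 1986--2018.

\bibitem{DMP18} A.~Durmus, \'E.~Moulines and M.~Pereyra.
Efficient Bayesian computation by proximal Markov chain Monte Carlo: when Langevin
meets Moreau. \emph{SIAM J. Imaging Sci.} 11 (2018), 473--506.

\bibitem{EVZ22} A.~Eftekhari, L.~Vargas and K.~Zygalakis.
The forward-backward envelope for sampling with the overdamped Langevin algorithm.
arXiv:2201.09096, 2022.

\bibitem{FMW16} M.~Fradelizi, M.~Madiman and L.~Wang.
Optimal concentration of information content for log-concave densities.
arXiv:1508.04093, 2015.

\bibitem{LP17} T.~Liu and T.~K. Pong.
Further properties of the forward-backward envelope with applications to
difference-of-convex programming.
\emph{Comput. Optim. Appl.} 67 (2017), 489--520.

\bibitem{MB88} T.~J. Mitchell and J.~J. Beauchamp.
Bayesian variable selection in linear regression.
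\emph{J. Amer. Statist. Assoc.} 83 (1988), 1023--1032.

\bibitem{PSB14} P.~Patrinos, L.~Stella and A.~Bemporad.
Forward-backward truncated Newton methods for convex composite optimization.
arXiv:1402.6655, 2014.

\bibitem{P16} M.~Pereyra.
Proximal Markov chain Monte Carlo algorithms.
\emph{Stat. Comput.} 26 (2016), 745--760.

\bibitem{SFLM} A.~Schreck, G.~Fort, S.~Le Corff and \'E.~Moulines.
A shrinkage-thresholding Metropolis adjusted Langevin algorithm for Bayesian
variable selection. arXiv:1312.5658, 2013.

\bibitem{XZ26} Y.~Xin and Z.~Zhang.
Active-trace complexity bounds for Moreau--Yosida unadjusted Langevin sampling.
arXiv:2608.13467, 2026.

\end{thebibliography}

\end{document}
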